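\documentclass[pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\vc}{\mathrm{vec}}

\begin{document}
\title{Entanglement detection from few realigned moments: sharp bounds and detection beyond realignment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The even moments of the realigned density matrix can be measured without tomography, and existing criteria use them to bound its trace norm from below. We propose a separability criterion for $m\otimes n$ systems, $m\le n$, that uses any number $N$ of these moments. It contains the best possible trace-norm bound, which we characterize for all $N$ and give in closed form for $N=3$. For $m<n$ it goes further, and three moments detect states that satisfy the realignment criterion itself, including bound entangled ones. We show that realigned moments can outperform realignment in every dimension except $2\otimes2$, and we settle a question of Lupo, Aniello and Scardicchio. We also prove that $\Theta(\min\{m/\sqrt\epsilon,m^2\})$ moments are necessary and sufficient to detect every state that violates the realignment criterion by $\epsilon\le1$. For two qubits our three-moment test is the strongest possible.
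\end{abstract}
\maketitle

\section{Introduction}
Entanglement underlies teleportation, dense coding and quantum key distribution, and certifying it is a basic task of quantum information science \cite{horo,gt}. The two standard tests for bipartite states are the positive partial transpose (PPT) criterion \cite{peres} and the realignment criterion \cite{chenwu,rudolph}. The second can reveal bound entangled states, which the first misses.

Both tests need the whole density matrix. This has led to criteria that use only a few moments of the partial transpose \cite{elben,neven,yu} or of the realigned matrix $\rho^R$ \cite{zjf,liu,aam,wang,th,mgn}. Aggarwal, Adhikari and Majumdar \cite{aam} bounded the trace norm $\|\rho^R\|_1$ from below using $k$ realigned moments ($R$-moments), where the rank $k$ of $\rho^R$ is generically $m^2$. Liu et al.\ \cite{liu} formulated the best bound obtainable from $N$ moments as an optimization problem. Recently Mallick, Gulati and Nechita \cite{mgn} solved this problem for $N\le2$ and gave a semidefinite relaxation for larger $N$.

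Three questions motivate our work. What is the optimal bound for $N\ge3$? How many moments are needed to approach the full realignment criterion? And since the $R$-moment tests above all follow from that criterion, can $R$-moments ever detect a state that it misses?

In this paper we answer all three. We characterize the optimal bound for every $N$, and we lower the threshold with which it is compared by using a second quantity obtained from the same data (Theorem 1). We show that at most four $R$-moments detect some states that satisfy the realignment criterion, in every dimension except $2\otimes2$ (Theorems 2 and 4). Finally, we determine up to constant factors the largest violation of the realignment criterion that $N$ moments can miss (Theorem 3). For a fixed violation, the number of moments required is linear in $m$, in place of the $m^2$ used in \cite{aam}.

Section II reviews the criteria that we use or compare with, and Sec.~III introduces canonical spectra. Section IV contains the criterion for $m\otimes n$ systems, with examples. Section V treats the number of moments, and Sec.~VI treats two qubits. Section VII recalls how the moments are measured, and Sec.~VIII concludes.

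\section{Preliminaries}
Let $\rho$ be a state on $\mathbb C^m\otimes\mathbb C^n$ with $2\le m\le n$. It is separable if $\rho=\sum_ip_i\,a_i\otimes b_i$ for pure states $a_i,b_i$ and probabilities $p_i$. We write $P_A=\Tr\rho_A^2$ and $P_B=\Tr\rho_B^2$ for the purities of its marginals.

\subsection{PPT criterion}
The partial transpose of a separable state is positive semidefinite \cite{peres}. Entangled states with this property are bound entangled \cite{horo}. No consequence of the PPT criterion can detect them.

\subsection{Realignment criterion}
Realignment is the linear map with $(X\otimes Y)^R=\vc X\,(\vc Y)^T$. Let $\sigma=(\sigma_1\ge\dots\ge\sigma_{m^2})$ be the singular values of $\rho^R$. Since $\rho^R\vc I=\vc\rho_A$ and $(\rho^R)^T\vc I=\vc\rho_B$, every state satisfies
\begin{equation}
\frac1m\le P_A\le n\sigma_1^2,\qquad \frac1n\le P_B\le m\sigma_1^2,\qquad \sigma_1\ge\frac1{\sqrt{mn}}. \label{pur}
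\end{equation}
We use two published results.

\textbf{Result 1:} A separable state satisfies $\|\rho^R\|_1\le1$ \cite{chenwu,rudolph}, $\Tr\rho^2\le P_B$ \cite{alpha}, and the enhanced realignment criterion \cite{zzzg}
\begin{equation}
\|(\rho-\rho_A\otimes\rho_B)^R\|_1\le\sqrt{(1-P_A)(1-P_B)}. \label{enh}
\end{equation}

\textbf{Result 2} (\cite{lps}, Theorem 2.3 and its proof)\textbf{:} For $m\le n\le m^3-m/2$ there is an $m\otimes n$ state whose realigned matrix has the $m^2$ singular values
\begin{equation}
z(n)=(a,b,\dots,b),\qquad a=\frac1{\sqrt{mn}},\quad b=\frac{1-a}{m^2-1}\le a. \label{zn}
\end{equation}

\subsection{Entanglement detection criteria using moments}
The $R$-moments of $\rho$ are
\begin{equation}
T_j=\Tr\big[((\rho^R)^\dagger\rho^R)^j\big]=\sum_i\sigma_i^{2j},\qquad j\ge1,
\end{equation}
and $T_1=\Tr\rho^2$. The main theorem of \cite{aam} states that a separable state with $\mathrm{rank}\,\rho^R=k$ obeys
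\begin{equation}
k(k-1)D_k^{1/k}+T_1\le1,\qquad D_k=\prod_{i=1}^k\sigma_i^2, \label{aam}
\end{equation}
where $D_k$ is computed from $T_1,\dots,T_k$. The left side is a lower bound on $\|\rho^R\|_1^2$. Two-moment bounds appear in \cite{wang,th}.

The best lower bound on $\|\rho^R\|_1$ from $N$ moments is
\begin{equation}
L_N=\min\Big\{\sum_ix_i:\ x_i\ge0,\ \sum_ix_i^{2j}=T_j\ \text{ for }1\le j\le N\Big\}. \label{LN}
\end{equation}
It is called $E_{2N}$ in \cite{liu} and $\alpha$ in \cite{mgn}. Liu et al.\ showed that a minimizer has at most $N$ distinct nonzero values, with undetermined multiplicities. A closed form is known for $N\le2$ \cite{berry,liu,mgn}. The semidefinite relaxation $\alpha_c\le L_N$ of \cite{mgn} replaces the multiplicities by arbitrary positive weights on $[0,1]$.

Other tests use different data, such as moments of centered or bordered matrices \cite{imai,liu,mgn,huang} or traces of powers of $\rho^R$ \cite{deside}. Our comparisons concern the data $T_1,\dots,T_N$.

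\section{Realigned moments and canonical spectra}
A \emph{spectrum} is a finite list $x_1\ge x_2\ge\dots\ge0$, where zeros are ignored. We write $|x|=\sum_ix_i$, and $x\sim_Ny$ if $\sum_ix_i^{2j}=\sum_iy_i^{2j}$ for $1\le j\le N$.

We call a spectrum \emph{$N$-canonical} if its nonzero entries, taken in increasing order, can be cut into $N$ runs of equal numbers so that each odd-numbered run has at most one entry. Runs may be empty. In decreasing order, the patterns for $N=1,2,3,4$ are
\[
(a),\qquad(b,\dots,b,c),\qquad(a,b,\dots,b,c),\qquad(a,\dots,a,b,c,\dots,c,d).
\]

\textbf{Lemma 1:} For every spectrum $\sigma$ there is exactly one $N$-canonical spectrum $\tau^{(N)}\sim_N\sigma$. It has no more nonzero entries than $\sigma$. Every other $x\sim_N\sigma$ satisfies $|x|>|\tau^{(N)}|$, and also $x_1\le\tau_1^{(N)}$ if $N$ is odd. (See Appendix A for the proof.)

Alternating multiplicities are a classical feature of extremal problems for power sums \cite{ursell,kostov}, and Yu, Imai and G\"uhne \cite{yu} used them for the partial transpose. We claim no novelty for the pattern itself, and we give a short proof of the form needed here.

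Lemma 1 solves (\ref{LN}) for all $N$:
\begin{equation}
L_N=|\tau^{(N)}|.
\end{equation}
Each of the finitely many choices of run lengths gives $N$ polynomial equations for at most $N$ values. Any correctly ordered nonnegative solution is the global minimizer, so no comparison between candidates is needed.

For $N=3$ the run length is explicit. Put $e_2=(T_1^2-T_2)/2$ and $e_3=(T_1^3-3T_1T_2+2T_3)/6$.

\textbf{Lemma 2:} Suppose that $\sigma$ has at least two nonzero entries. Let $g$ be the largest real root of $T_1y^3-2T_2y^2+T_3y+T_2^2-T_1T_3$, and let
\begin{equation}
q=\left\lfloor\frac{(T_1-g)^2}{T_2-g^2}\right\rfloor .
\end{equation}
Let $B$ be the middle one of the three real roots of
\begin{equation}
\binom{q+2}{3}B^3-\binom{q+1}{2}T_1B^2+qe_2B-e_3=0, \label{cubic}
\end{equation}
and put $M_j=T_j-qB^j$. Then $\tau^{(3)}$ consists of $q$ entries $\sqrt B$ and the two entries $\big[\tfrac12\big(M_1\pm\sqrt{2M_2-M_1^2}\big)\big]^{1/2}$. In particular,
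\begin{equation}
L_3=q\sqrt B+\sqrt{M_1+\sqrt{2(M_1^2-M_2)}}. \label{L3}
\end{equation}
(See Appendix B for the proof.)

The number $g$ also occurs in \cite{aam}, as an upper bound on $\sigma_1^2$.

\section{Separability criterion based on $R$-moments in $m\otimes n$ systems}
The test $L_N\le1$ cannot be improved by a better bound on the trace norm. It can be improved by lowering the threshold $1$.

\subsection{Criterion}
Define the continuous nondecreasing function
\begin{equation}
\beta_m(s)=\begin{cases}
\big(1+(m-1)\sqrt{m+1}\big)s, & 0\le s\le m^{-3/2},\\[2pt]
s+\sqrt{(m-1)(1/m-s^2)}, & m^{-3/2}\le s\le 1/m,\\[2pt]
1,& s\ge1/m.
\end{cases}
\end{equation}
Note that $\beta_m(s)<1$ for $s<1/m$. Let $u_N$ be the largest entry of $\tau^{(N')}$, where $N'$ is the largest odd integer not exceeding $N$. Both $L_N$ and $u_N$ depend only on $T_1,\dots,T_N$.

\textbf{Theorem 1:} Every separable $m\otimes n$ state satisfies $\|\rho^R\|_1\le\beta_m(\sigma_1)$. Consequently, for every $N\ge1$,
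\begin{equation}
\mathcal R_N\equiv L_N-\beta_m(u_N)\le0. \label{main}
\end{equation}

\textit{Proof:} For $\sigma_1\ge1/m$ the first claim is the realignment criterion. Let $\sigma_1<1/m$, and write $P_A=\cos^2\theta_A$ and $P_B=\cos^2\theta_B$ with angles in $[0,\pi/2]$. The triangle inequality and (\ref{enh}) give
\[
\|\rho^R\|_1\le\sqrt{P_AP_B}+\sqrt{(1-P_A)(1-P_B)}=\cos(\theta_B-\theta_A).
\]
By (\ref{pur}) we have $P_B\le m\sigma_1^2<1/m\le P_A$. The right side is therefore at most its value at $P_A=1/m$ and $P_B=m\sigma_1^2$, which is the second branch of $\beta_m(\sigma_1)$.

Next, Result 1 and (\ref{pur}) give $\sum_i\sigma_i^2\le P_B\le m\sigma_1^2$. By the Cauchy--Schwarz inequality,
\begin{equation}
\|\rho^R\|_1\le\sigma_1+\sqrt{(m^2-1)(m-1)}\,\sigma_1. \label{lin}
\end{equation}
This is the first branch, and it holds for every value of $\sigma_1$.

Finally, Lemma 1 gives $L_N\le\|\rho^R\|_1$ and $\sigma_1\le u_N$. Since $\beta_m$ is nondecreasing, (\ref{main}) follows. $\square$

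\textbf{Corollary 1:} If $\mathcal R_N>0$, then $\rho$ is entangled. The quantity $\mathcal R_N$ is nondecreasing in $N$ and satisfies $\mathcal R_N\ge L_N-1$. Every state that violates (\ref{aam}) has $\mathcal R_k>0$.

\textit{Proof:} By Lemma 1, $L_N$ is nondecreasing and $u_N$ is nonincreasing. A spectrum with $k$ nonzero entries is $k$-canonical, so $L_k=\|\rho^R\|_1$. The left side of (\ref{aam}) is at most $L_k^2$ by the inequality of arithmetic and geometric means. $\square$

For odd $N$, the passage to moments loses nothing. If (\ref{main}) holds, then $\tau^{(N)}$ has the observed moments, has at most $m^2$ entries, and obeys $|\tau^{(N)}|\le\beta_m(\tau_1^{(N)})$.

The threshold is also attained. Suppose that $n\ge m^2$ and that $\mathbb C^m$ contains $m^2$ pure states with $\Tr(a_ia_j)=1/(m+1)$ for $i\ne j$, as it does for $m=2,3$ \cite{sic}. Choose pure states $b_i$ with $\Tr(b_ib_j)=c\in[0,1]$ for $i\ne j$. Multiplying the two Gram matrices shows that $m^{-2}\sum_ia_i\otimes b_i$ has
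\[
\sigma_1^2=\frac{1+(m^2-1)c}{m^3},\qquad\sigma_i^2=\frac{1-c}{(m+1)m^3}\quad(i\ge2).
\]
These states trace out the whole second branch. For larger $n$, giving Bob a mixed ancilla at $c=0$ yields the first branch.

\subsection{Detection beyond realignment}
For $m=n$ we have $\sigma_1\ge1/m$, so the threshold in (\ref{main}) equals $1$. In that case another constraint on the spectrum is available.

\textbf{Lemma 3:} Every separable $m\otimes m$ state satisfies
\begin{equation}
\sigma_2+m^2\sigma_{m^2}^2\le\frac{1+\sqrt{(m-1)(m^2\sigma_1^2-1)}}{m}. \label{gap}
\end{equation}
(See Appendix C for the proof.)

\textbf{Theorem 2:} If $(m,n)\ne(2,2)$, there is an $m\otimes n$ state with $\|\rho^R\|_1\le1$ whose first four $R$-moments are shared by no separable $m\otimes n$ state. If $m<n$, three moments suffice, and the state has $\mathcal R_3>0$.

\textit{Proof:} Let $m<n$. Embed in $m\otimes n$ the state of Result 2 with spectrum $z(m+1)$. This spectrum is $3$-canonical, so $L_3=\|\rho^R\|_1=1$ and $u_3=1/\sqrt{m(m+1)}<1/m$. Hence $\mathcal R_3>0$.

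Let $m=n\ge3$. Let $\Phi$ be the projector onto $m^{-1/2}\sum_i|ii\rangle$, and put $P=|1\rangle\langle1|$ and $Q=I-P$. Consider
\[
\rho=\eta\,\Phi+\frac{1-\eta}{m}\Big(P\otimes P+\frac{Q\otimes Q}{m-1}\Big),\qquad0<\eta\le\frac{m-2}{m^2-2}.
\]
Then $\rho^R=[\eta I+(1-\eta)\Pi]/m$ with $\Pi$ a projector of rank two. Thus $\sigma_1=\sigma_2=1/m$, all other singular values equal $\eta/m$, and $\|\rho^R\|_1\le1$.

An $m\otimes m$ state with the same $T_1,\dots,T_4$ has singular values $x_i$ with
\[
\sum_{i=1}^{m^2}(x_i^2-1/m^2)^2(x_i^2-\eta^2/m^2)^2=0 .
\]
The value of $T_1$ fixes the two multiplicities, so $x=\sigma$. This spectrum violates (\ref{gap}). $\square$

Lupo, Aniello and Scardicchio \cite{las} proposed testing separability with the elementary symmetric polynomials $f_\ell(\sigma)$, $2\le\ell\le m^2$. Let $B_\ell(m,n)$ be the maximum of $f_\ell(\sigma)$ over separable states, and $\tilde B_\ell(m,n)$ its maximum over states with $\|\rho^R\|_1\le1$. They asked whether $B_\ell<\tilde B_\ell$, and found numerical evidence for this in $2\otimes3$. Li, Poon and Sze \cite{lps} proved equality for $m=n$ and left the case $m<n$ open.

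\textbf{Corollary 2:} $B_\ell(m,n)<\tilde B_\ell(m,n)$ for all $m<n$ and $2\le\ell\le m^2$.

\textit{Proof:} Let $n'=\min\{n,m^3-m\}>m$ and $z=z(n')$. By Result 2, $f_\ell(z)\le\tilde B_\ell(m,n)$.

Let $\sigma$ come from a separable state. We claim that $\sigma_1/|\sigma|\ge z_1$. If $n'=n$, this follows from (\ref{pur}) and $|\sigma|\le1$. Otherwise it follows from (\ref{lin}), because $1/z_1=m\sqrt{m^2-1}>1+(m-1)\sqrt{m+1}$. Hence $\sigma/|\sigma|$ majorizes $z$.

As in \cite{lps}, strict Schur concavity and $|\sigma|\le1$ give $f_\ell(\sigma)<f_\ell(z)$ unless $\sigma=z$. Theorem 1 excludes $\sigma=z$, since $|z|=1$ and $z_1<1/m$. The set of separable states is compact, so $B_\ell(m,n)<f_\ell(z)$. $\square$

\subsection{Examples}
\subsubsection{A $4\otimes4$ bound entangled state}
The first example of \cite{aam} is the PPT state \cite{tv}
\[
\rho=\sqrt2\,v\sum_{i=1}^4|\psi_i\rangle\langle\psi_i|+2v\sum_{i=5}^6|\psi_i\rangle\langle\psi_i|,\qquad v=\frac{\sqrt2-1}{4}.
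\]
Here $\psi_1,\dots,\psi_4$ are the normalized vectors along $|01\rangle+|23\rangle$, $|10\rangle+|32\rangle$, $|11\rangle+|22\rangle$ and $|00\rangle-|33\rangle$, and
\[
|\psi_5\rangle=\tfrac12(|12\rangle+|03\rangle)+\tfrac1{\sqrt2}|21\rangle,\qquad
|\psi_6\rangle=\tfrac12(|12\rangle-|03\rangle)+\tfrac1{\sqrt2}|30\rangle .
\]
The matrix $\rho^R$ splits into four $2\times2$ blocks of rank one and a $4\times4$ block formed by the diagonal of $\rho$. Its nonzero singular values are $1/4$, $\sqrt2v$ (four times), $v$ (twice) and $(\sqrt2-1)v$. The test (\ref{aam}) therefore uses eight moments.

The first three are $T_1\approx0.171573$, $T_2\approx0.00597944$ and $T_3\approx0.000286071$. Lemma 2 gives $q=5$, $B\approx0.01966$ and $L_3\approx1.054$, so three moments detect the state. The relaxation of \cite{mgn} fails with the same data. Indeed, a weight of about $4.99$ at the squared singular value $(T_2-T_3)/(T_1-T_2)\approx0.0344$ and a weight of about $8\times10^{-5}$ at $1$ reproduce the three moments, so $\alpha_c<0.93$.

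\subsubsection{Bound entanglement missed by realignment}
Let $\Phi_0,\dots,\Phi_3$ be the Bell projectors. Consider the $4\otimes4$ lattice state \cite{bfp}
\[
\rho_0=\frac16\sum_{j=1}^3(\Phi_0+\Phi_j)\otimes\Phi_j,
\]
in which each party holds one qubit of each pair. The partial transpose of a Bell projector is $I/2$ minus another Bell projector. It follows that the partial transpose of $\rho_0$ has eigenvalues $0$ and $1/6$. Moreover, $\rho_0=\frac1{16}\sum_Wc_WW\otimes W^T$ over the two-qubit Pauli operators, with $c_I=1$ and $c_W=\pm1/3$ otherwise.

Give Bob an extra qutrit of purity $\kappa$. The resulting $4\otimes12$ state is PPT, and its spectrum is $\sqrt\kappa\,(\frac14,\frac1{12},\dots,\frac1{12})$ with fifteen equal entries. This is $3$-canonical, so $L_3=\frac32\sqrt\kappa$ and $u_3=\frac14\sqrt\kappa$. Hence $\mathcal R_3>0$ exactly when $\kappa>3/7$, whereas realignment requires $\kappa>4/9$. For $3/7<\kappa\le4/9$, three moments certify bound entanglement that the test $L_N\le1$ misses for every $N$.

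\subsubsection{States with arbitrarily small realignment norm}
Take $\Phi\otimes I_r/r$, with Bob holding the ancilla and $r\ge m^2$. All $m^2$ singular values equal $1/(m\sqrt r)$, so $\|\rho^R\|_1=m/\sqrt r$ tends to zero as $r$ grows. Nevertheless $\mathcal R_3>0$ for every such $r$, because $m^2>1+(m-1)\sqrt{m+1}$.

\section{Number of $R$-moments needed in $m\otimes n$ systems}
We now ask how large a violation of the realignment criterion can escape $N$ moments.

\subsection{Prerequisites}
The first lemma limits how much two spectra with equal moments can differ. The second constructs spectra that come close to this limit.

\textbf{Lemma 4:} Let $N\ge2$ and $h=\lfloor N/2\rfloor$. If $x\sim_Ny$ are nonzero spectra and $\delta=|y|/h^2$, then
\begin{equation}
\sum_i\frac{x_i^2}{x_i+\delta}\le|y|. \label{soft}
\end{equation}
(See Appendix D for the proof.)

\textbf{Lemma 5:} Let $N,K\ge1$ be integers and let $0<s\le1/(14N)$. There are spectra $x'$ and $y$ with the following properties, where $x$ consists of $x'$ together with $K$ copies of $s$:
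\begin{equation}
x\sim_Ny,\qquad|x|-|y|\ge Ks/2,\qquad|x'|+|y|\le7KNs^2+4N,
\end{equation}
and $x'$ and $y$ together have at most $12KN^2s^2+4N$ entries. (See Appendix E for the proof.)

Moment matching is a standard source of lower bounds in statistics \cite{cailow}. Here the multiplicities must also be integers, and the two spectra must come from a separable and an entangled state of the same dimensions.

\subsection{Matching bounds}
\textbf{Theorem 3:} (i) Let $N\ge2$, $S=\|\rho^R\|_1$ and $k=\mathrm{rank}\,\rho^R\le m^2$. Every state satisfies
\begin{equation}
\frac S{L_N}\Big(\frac S{L_N}-1\Big)\le\frac k{\lfloor N/2\rfloor^2}. \label{rate}
\end{equation}
In particular, $\mathcal R_N\le0$ implies $S\le1+9\min\{m^2/N^2,\,m/N\}$.

(ii) Let $m\ge8$ and $1\le N\le m^2/28$. There is an $m\otimes n$ state that has the same $T_1,\dots,T_N$ as a separable $m\otimes n$ state and satisfies
\begin{equation}
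\|\rho^R\|_1\ge1+10^{-4}\min\{m^2/N^2,\,m/N\}. \label{lower}
\end{equation}

\textit{Proof:} (i) Apply Lemma 4 with $x=\sigma$ and $y=\tau^{(N)}$. By the Cauchy--Schwarz inequality, the left side of (\ref{soft}) is at least $S^2/(S+k\delta)$. Hence $S^2\le L_NS+kL_N^2/h^2$, which is (\ref{rate}). If $\mathcal R_N\le0$, then $L_N\le1$. For $S>1$ this gives $S(S-1)\le m^2/h^2\le9m^2/N^2$, and the last claim follows.

(ii) It suffices to work in $m\otimes m$. Put $d=\lfloor m/2\rfloor$ and $K=\binom d2$, so that $K\ge m^2/14\ge2N$. Apply Lemma 5 with $s=\min\{1/(14N),K^{-1/2}\}$. Then $x'$ and $y$ have fewer than $3K$ entries in total.

Among the pairs $\{i,j\}\subset\{1,\dots,m\}$, there are $K$ inside $\{1,\dots,d\}$ and at least $3K$ others. We define three symmetric $m\times m$ matrices with zero diagonal by placing numbers on distinct pairs and zeros elsewhere:
\begin{itemize}
\item $b$ carries the entries of $y$;
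\item $b'$ carries the entries of $x'$, on pairs not inside $\{1,\dots,d\}$;
\item $c$ equals $b'$, with $s$ added on every pair inside $\{1,\dots,d\}$, so that it carries $x$.
\end{itemize}
Put $A_{ij}=b_{ij}$ for $i\ne j$, and $A_{ii}=\sum_j(b_{ij}+b'_{ij})+s\,\mathbf 1_{i\le d}$. For $w\in\{b,c\}$ define
\begin{equation}
X(w)=\sum_{i,j}A_{ij}|ij\rangle\langle ij|+\sum_{i\ne j}w_{ij}|ii\rangle\langle jj|.
\end{equation}
Operators of this form are studied in \cite{jm}.

The operator $X(b)$ is separable. To see this, put $|\phi\rangle=|i\rangle+e^{\mathrm i\phi}|j\rangle$ and average $b_{ij}|\phi\rangle\langle\phi|\otimes|\bar\phi\rangle\langle\bar\phi|$ over $\phi$, where the bar denotes complex conjugation. The sum over pairs equals $X(b)$ up to nonnegative multiples of $|ii\rangle\langle ii|$.

The operator $X(c)$ is positive semidefinite. On the span of the $|ii\rangle$ it is $s$ times a $d\times d$ all-ones block plus a diagonally dominant matrix. On the complement it is diagonal and nonnegative.

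Both operators have the same trace $Z$. Since $Ks^2\le1$ and $ds\le2$,
\[
Z=4|y|+2|x'|+ds\le28KNs^2+16N+2\le46N .
\]
The matrix $X(w)^R$ is the direct sum of $A$ and the scalars $w_{ij}$, $i\ne j$. As $x\sim_Ny$, the states $X(b)/Z$ and $X(c)/Z$ have the same first $N$ moments. The matrix $A$ is diagonally dominant, so $\|A\|_1=\Tr A=Z-2|y|$. Therefore
\[
\frac{\|X(c)^R\|_1}Z=1+\frac{2(|x|-|y|)}Z\ge1+\frac{Ks}{46N}.
\]
Finally $Ks\ge\min\{m^2/(196N),\,m/\sqrt{14}\}$ and $46\cdot196<10^4$, which gives (\ref{lower}). $\square$

\textbf{Corollary 3:} Let $0<\epsilon\le1$. The least $N$ for which $T_1,\dots,T_N$ certify the entanglement of every $m\otimes n$ state with $\|\rho^R\|_1\ge1+\epsilon$ is $\Theta(\min\{m/\sqrt\epsilon,m^2\})$, with absolute constants.

\textit{Proof:} By (\ref{rate}), Theorem 1 succeeds with $N=2\lfloor m/\sqrt\epsilon\rfloor+2$. It also succeeds with $N=m^2$, since then $L_N=\|\rho^R\|_1$. For $m\ge8$, part (ii) shows that every criterion fails when $N\le\min\{10^{-4}m/\sqrt\epsilon,\,m^2/28\}$. For $m<8$ the lower bound is trivial. $\square$

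The guarantee (\ref{rate}) does not require a search over run lengths. Appendix D gives a lower bound on $L_N$ that also satisfies (\ref{rate}) and is computed from one tridiagonal matrix of order $2\lfloor N/2\rfloor$. Lemmas 1, 2 and 4 concern arbitrary spectra, so they apply equally to the centered matrix in (\ref{enh}).

\section{Separability criterion based on $R$-moments in $2\otimes2$ systems}
Reference \cite{aam} gives a separate three-moment test for two qubits. We show that the test $L_3\le1$ is at least as strong as any such test.

\subsection{Prerequisites}
\textbf{Lemma 6:} A spectrum $(x_1,x_2,x_3,x_4)$ belongs to a separable two-qubit state if and only if $x_1\ge1/2$ and $|x|\le1$. (See Appendix F for the proof.)

\subsection{Criterion}
\textbf{Theorem 4:} Let $\rho$ be a two-qubit state. Some separable two-qubit state has the same $T_1,T_2,T_3$ as $\rho$ if and only if $L_3\le1$. Some separable two-qubit state shares all $R$-moments with $\rho$ if and only if $\|\rho^R\|_1\le1$.

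\textit{Proof:} Necessity follows from Theorem 1 and Result 1. By Lemma 1 and (\ref{pur}), $\tau^{(3)}$ has at most four nonzero entries and $\tau_1^{(3)}\ge\sigma_1\ge1/2$. If $L_3\le1$, Lemma 6 applies to $\tau^{(3)}$. If $\|\rho^R\|_1\le1$, it applies to $\sigma$. $\square$

Thus the exception in Theorem 2 is necessary. In particular, no valid $R$-moment test detects a two-qubit state that satisfies the realignment criterion, contrary to what is reported for the second two-qubit example of \cite{aam}.

\subsection{Example}
The isotropic state $\frac{1-f}3I+\frac{4f-1}3\Phi$ with $f\ge1/4$ has $\sigma_1=1/2$ and three singular values $(4f-1)/6$. This spectrum is $3$-canonical, so $L_3=2f$, and the whole entangled range $f>1/2$ is detected. The three-moment test of \cite{aam} detects $f>0.608594$.

\section{Realization of the moments}
Our criteria need no measurements beyond those of earlier $R$-moment tests. Let $F^A_{ab}$ and $F^B_{ab}$ swap copies $a$ and $b$ of the two subsystems. Then \cite{liu,mgn}
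\[
T_j=\Tr\big[\big(F^A_{23}F^A_{45}\cdots F^A_{2j,1}\otimes F^B_{12}F^B_{34}\cdots F^B_{2j-1,2j}\big)\rho^{\otimes2j}\big].
\]
Each party thus performs swap tests on disjoint pairs among $2j$ copies. The closed form (\ref{L3}) needs six copies at a time. With finite data, $\mathcal R_N$ must be minimized over a confidence region for the moments.

\section{Conclusion}
We have given a separability criterion that uses any number of realigned moments and contains the optimal trace-norm bound. It detects states beyond the realignment criterion whenever the local dimensions differ, and a second spectral inequality does so for equal dimensions of at least three. For two qubits no such improvement exists, and our three-moment test is optimal. A number of moments linear in the smaller dimension is necessary and sufficient to detect every fixed violation of realignment.

Several questions remain. Our results count exactly known moments and do not bound the number of experimental runs. The constants in Theorem 3 are not optimized. We have no algorithm for the exact value of $L_N$ whose running time is provably polynomial in $N$. Finally, we have not characterized all spectra of separable states outside $2\otimes2$, so further spectral constraints may strengthen Theorem 1.

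\section{Appendix}
For a spectrum $x$ and $t>0$, let $n_x(t)$ be the number of entries larger than $t$. Then $\sum_ix_i^p=p\int_0^\infty n_x(t)t^{p-1}dt$.

We use the following fact. A nonzero, compactly supported step function that is orthogonal to $t,t^3,\dots,t^{2N-1}$ changes sign at least $N$ times on $(0,\infty)$. Otherwise, its product with $t\prod_i(t^2-t_i^2)$, taken over the sign changes $t_i$, would have constant sign and zero integral.

\subsection{Proof of Lemma 1}
\emph{Existence.} Let $\sigma$ have $k$ nonzero entries. Let $\tau$ minimize $|x|$ on the compact set $\{x\in[0,\infty)^k:x\sim_N\sigma\}$. Cut its nonzero entries, in increasing order, as follows. Each odd-numbered run takes the next entry, and each even-numbered run takes all remaining entries equal to the next one. If at most $N$ runs arise, $\tau$ is canonical.

Otherwise take one entry from each of the first $N+1$ runs, so that $0<z_1\le z_2<z_3\le z_4<\cdots$. The polynomial $Q(y)=\prod_{j=1}^{N+1}(z_j^2-y)$ is positive at $0$ and on each gap $(z_{2i}^2,z_{2i+1}^2)$. If $N+1$ is even, it is also positive beyond $z_{N+1}^2$. By the intermediate value theorem, $Q-\varepsilon$ has $N+1$ positive roots for small $\varepsilon>0$.

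Replace the $z_j^2$ by these roots. The first $N$ elementary symmetric polynomials are unchanged, and hence so are the first $N$ moments. The last elementary symmetric polynomial decreases. Coulson's formula \cite{coulson},
\[
\sum_jz_j=\frac1\pi\int_0^\infty\ln\prod_j(1+z_j^2t^2)\,\frac{dt}{t^2},
\]
shows that the sum strictly decreases, which contradicts minimality.

\emph{Extremality and uniqueness.} Let $\tau$ be any $N$-canonical spectrum, and let $x\sim_N\tau$ with $x\ne\tau$. The integer-valued function $H=n_x-n_\tau$ is nonzero and orthogonal to $t,\dots,t^{2N-1}$.

Let $v_j$ be the value on run $j$, with $v_0=0$ and with $v_j=v_{j-1}$ for an empty run. Cut $(0,\infty)$ at $v_2,v_4,\dots$. The interior of each piece contains at most one entry of $\tau$. So $H(t')\le H(t)+1$ for $t<t'$ in the same piece, and $H$ cannot pass from negative to positive there. If $N$ is even, then also $H\ge0$ on the last piece.

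For either parity, the signs of $H$ therefore form a subsequence of the alternating sequence $+,-,+,\dots$ of length $N+1$. There are at least $N$ sign changes, so the whole sequence occurs. Let $0<t_1<\dots<t_N$ be the points of sign change.

By interpolation, choose $U(t)=1-t\,p(t^2)$ with $\deg p\le N-1$ and $U(t_j)=0$ for all $j$. By Descartes' rule, these are its only positive zeros, and they are simple. Since $U(0)=1$, we have $UH\ge0$, and
\[
|x|-|\tau|=\int H\,dt=\int UH\,dt>0 .
\]
This also proves uniqueness. For odd $N$ the last sign of $H$ is negative, which excludes $x_1>\tau_1$. $\square$

\subsection{Proof of Lemma 2}
Write $\tau^{(3)}=(a,b,\dots,b,c)$ with $a\ge b\ge c\ge0$ and $q'$ middle entries. Let $\lambda_i$ be its squared entries. At least two are nonzero, because $T_2<T_1^2$. The negative of the cubic defining $g$ is
\[
F(y)=(T_1-y)(T_3-y^3)-(T_2-y^2)^2=T_1T_3-T_2^2-y\sum_i\lambda_i(y-\lambda_i)^2 .
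\]
The first form gives $F(\lambda_1)\ge0$ by Cauchy--Schwarz, and $F(\sqrt{T_2})<0$. The second shows that $F$ strictly decreases for $y\ge\lambda_1$. Hence $\lambda_1\le g<\sqrt{T_2}<T_1$.

Put $b_0^2=(T_2-g^2)/(T_1-g)$ and $w=(T_1-g)^2/(T_2-g^2)$. Then $T_j=g^j+wb_0^{2j}$ for $j=1,2,3$. Also $b_0^2\le g$, because $T_2\le gT_1$. Let $n_*$ equal $1+w$ on $(0,b_0)$, $1$ on $(b_0,\sqrt g)$, and $0$ beyond. The function $H=n_\tau-n_*$ is orthogonal to $t,t^3,t^5$. It is nonincreasing on each of the two intervals and vanishes beyond them.

If $H=0$, then $w$ is a positive integer, and we may take $q'=w$ and $c=0$. Otherwise $H$ needs three sign changes, so it passes from positive to negative on both intervals. Then $n_\tau\ge2$ just to the right of $b_0$, and hence on all of $(0,b_0)$. There it can take only the values $q'+2$ and $q'+1$, so $2\le q'+1<1+w<q'+2$. In both cases $q'=q\ge1$.

With $B=b^2$, the numbers $M_1,M_2,M_3$ are the power sums of $a^2$ and $c^2$. Hence $M_1^3-3M_1M_2+2M_3=0$, which expands to (\ref{cubic}). The derivative of the left side of (\ref{cubic}) at $B$ is $q(B-a^2)(B-c^2)\le0$. The leading coefficient is positive, so all roots are real and $B$ is the middle one. Solving for $a^2$ and $c^2$ from $M_1$ and $M_2$ completes the proof. $\square$

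\subsection{Proof of Lemma 3}
Call the right side of (\ref{gap}) $\Lambda$. A density matrix of order $m$ and purity $P$ has largest eigenvalue at most $1/m+\sqrt{(1-1/m)(P-1/m)}$. By (\ref{pur}), the eigenvalues of $\rho_A$ and $\rho_B$ are therefore at most $\Lambda$.

The operator $C=\rho-\rho_A\otimes\rho_B$ has vanishing partial traces. The matrix $C^R$ is a rank-one perturbation of $\rho^R$, so its largest singular value is at least $\sigma_2$. Hence there are traceless Hermitian $X,Y$ of unit Hilbert--Schmidt norm with $\Tr[C\,X\otimes Y]\ge\sigma_2$. As in local uncertainty relations \cite{lur}, concavity of the variance gives
\begin{equation}
V_X+V_Y\le\Var_\rho(X\otimes I-I\otimes Y)\le2\Lambda-2\sigma_2, \label{var}
\end{equation}
where $V_X=\sum_ip_i\Var_{a_i}X$ and $V_Y=\sum_ip_i\Var_{b_i}Y$.

Let $\mathrm{ad}_X$ be the matrix of the map $[X,\cdot\,]$, so that $[X\otimes I,\rho]^R=\mathrm{ad}_X\,\rho^R$. For a pure state $a$ we have $\|[X,a]\|_2^2=2\Var_aX$. Since $\rho^R$ is square,
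\[
\sigma_{m^2}\|\mathrm{ad}_X\|_1\le\|\mathrm{ad}_X\,\rho^R\|_1\le\sum_ip_i\|[X,a_i]\|_2\le\sqrt{2V_X}.
\]
The eigenvalues $\xi_i$ of $X$ sum to zero, and their squares sum to one. Thus
\[
\|\mathrm{ad}_X\|_1=\sum_{i,j}|\xi_i-\xi_j|\ge m\sum_i|\xi_i|\ge\sqrt2\,m .
\]
It follows that $V_X\ge m^2\sigma_{m^2}^2$, and likewise for $V_Y$. Inserting these bounds in (\ref{var}) gives (\ref{gap}). $\square$

\subsection{Proof of Lemma 4}
For $t>0$ put $f_x(t)=\sum_ix_i^2t/(t^2+x_i^2)$, so that $|x|=\frac2\pi\int_0^\infty f_x(t)\,dt/t$.

We use the following standard facts about orthogonal polynomials \cite{akh}. Suppose that $x$ has $r$ distinct nonzero entries. The measure $\frac12\sum_ix_i^2(\delta_{x_i}+\delta_{-x_i})$ has a Jacobi matrix $J$ of order $2r$. Its diagonal is zero, its off-diagonal entries $a_1,\dots,a_{2r-1}$ are positive, and its eigenvalues are the $2r$ atoms. Moreover,
\[
f_x(t)=T_1\big[(t+\mathrm iJ)^{-1}\big]_{11}=\cfrac1{c_1t+\cfrac1{c_2t+\dots+\cfrac1{c_{2r}t}}},\qquad c_1=\frac1{T_1},\quad c_jc_{j+1}=\frac1{a_j^2}.
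\]
The number $a_j$ is determined by $T_1,\dots,T_{j+1}$, with the convention $a_{2r}=0$.

If the fraction of $x$ or $y$ has fewer than $N$ terms, then $f_x=f_y$, so $x=y$ and (\ref{soft}) is trivial. Otherwise the two fractions share $c_1,\dots,c_N$. Let $p_j/q_j$ be their convergents. Both $p_j$ and $q_j$ obey $X_j=c_jtX_{j-1}+X_{j-2}$, starting from $p_{-1}=q_0=1$ and $p_0=q_{-1}=0$.

Let $e=2h$ and $o$ be the even and odd members of $\{N-1,N\}$. Then $p_oq_e-p_eq_o=1$, and both $f_x$ and $f_y$ lie in $[p_e/q_e,\,p_o/q_o]$. Therefore
\begin{equation}
f_y\ge\frac{p_e}{q_e}\ge f_x\Big(1+\frac1{p_eq_o}\Big)^{-1}. \label{conv}
\end{equation}
The recurrence gives $q_{2j}\ge1$ and $p_{2j-1}\ge1$. Hence $q_o\ge t\sum_{j\le h}c_{2j-1}$ and $p_e\ge t\sum_{j\le h}c_{2j}$. Put $\Sigma=\sum_{j\le h}a_{2j-1}$. Two applications of Cauchy--Schwarz give
\[
p_eq_o\ge t^2\Big(\sum_{j\le h}\frac1{a_{2j-1}}\Big)^2\ge\frac{t^2h^4}{\Sigma^2}.
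\]
Let $J$ now be the Jacobi matrix of $y$, and let $V$ be the permutation matrix exchanging $2j-1$ and $2j$ for all $j$. Then $2\Sigma\le\Tr(VJ)\le\|J\|_1\le2|y|$, so $\Sigma/h^2\le\delta$. Integrating (\ref{conv}), we obtain
\[
|y|\ge G\equiv\frac2\pi\int_0^\infty\frac{p_e}{q_e}\frac{dt}t\ge\sum_i\frac2\pi\int_0^\infty\frac{x_i^2t^2\,dt}{(t^2+x_i^2)(t^2+\delta^2)}=\sum_i\frac{x_i^2}{x_i+\delta}.\qquad\square
\]

Here $G=T_1\big[|J_{2h}|^{-1}\big]_{11}$ is a Gauss quadrature bound \cite{gm}, where $J_{2h}$ is the leading block of $J$ of order $2h$. The proof shows that $\max\{G,\Sigma\}\le L_N$. It also shows that (\ref{soft}), and hence (\ref{rate}), holds with $\max\{G,\Sigma\}$ in place of $|y|=L_N$. If the fraction terminates earlier, it determines the spectrum exactly.

\subsection{Proof of Lemma 5}
\emph{Real weights.} The even polynomial $\omega(t)=\cos(2N\arcsin t)$ has the positive zeros
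\[
\xi_j=\sin\frac{(2j-1)\pi}{4N}\ge\frac{2j-1}{2N}\ge2s,\qquad1\le j\le N,
\]
and $|\omega'(\xi_j)|\ge2N$. Lagrange interpolation in the variable $t^2$ gives, for $1\le l\le N$,
\[
s^{2l}=\sum_jw_j\xi_j^{2l},\qquad w_j=\frac{2s^2\omega(s)}{\xi_j(s^2-\xi_j^2)\,\omega'(\xi_j)},\qquad|w_j|\le\frac{4s^2}{3N\xi_j^3}.
\]
Using $\sum_j(2j-1)^{-3}<1.1$ and $\sum_j(2j-1)^{-2}<\pi^2/8$, we get
\begin{equation}
\sum_j|w_j|\le12N^2s^2,\qquad\sum_j|w_j|\xi_j\le7Ns^2. \label{wts}
\end{equation}

\emph{Rounding.} Let $W(t)=K\sum_{j:\,\xi_j>t}w_j$ on $(0,1)$. There is a $\{0,1\}$-valued function $\chi$ on $(0,1)$, with at most $N+1$ jumps, that has the same integrals as $W-\lfloor W\rfloor$ against $1,t,t^3,\dots,t^{2N-1}$. This is an instance of Markov's $L$-problem \cite{kn}, and we recall the argument.

The vectors of integrals of functions $0\le\chi\le1$ against $1,t,t^3,\dots,t^{2N+1}$ form a compact convex set. Maximize the last coordinate while keeping the others at their prescribed values. A supporting hyperplane at the resulting boundary point gives a nonzero combination $U$ of these $N+2$ monomials such that $\chi$ maximizes $\int\chi U$. So $\chi$ is almost everywhere the indicator of $\{U>0\}$. By Descartes' rule, $U$ has at most $N+1$ positive zeros.

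Let $H=\lfloor W\rfloor+\chi$ on $(0,1)$ and $H=0$ beyond. Let $y$ list the positions of its downward jumps and $x'$ those of its upward jumps, with multiplicities equal to the jump sizes. Then $H=n_y-n_{x'}$, and for $p=1,2,4,\dots,2N$,
\[
\sum_iy_i^p-\sum_i(x_i')^p=p\int_0^1W(t)t^{p-1}dt=K\sum_jw_j\xi_j^p .
\]
The even exponents give $x\sim_Ny$. The exponent $p=1$ and (\ref{wts}) give $|x|-|y|\ge Ks(1-7Ns)\ge Ks/2$.

The jump of $\lfloor W\rfloor$ at $\xi_j$ has size at most $K|w_j|+1$. The function $\chi$ adds at most $N+2$ unit jumps in $(0,1]$. Since $2N+2\le4N$, the remaining two bounds follow from (\ref{wts}). $\square$

\subsection{Proof of Lemma 6}
Necessity follows from (\ref{pur}) and Result 1. For sufficiency put
\[
t_1=2x_2,\qquad t_2=2x_3,\qquad t_3=2(x_1+x_4)-1,\qquad r^2=(2x_1-1)(1-2x_4).
\]
These numbers are nonnegative. They satisfy $t_3-r^2=4x_1x_4\ge0$ and $t_1+t_2+t_3=2|x|-1\le1$.

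Let $\vec v$ be a random Bloch vector with independent components $v_j=\pm\sqrt{t_j}$ and mean $(0,0,r)$. Let $\rho_{\vec v}$ be the corresponding qubit state. In the normalized Pauli basis, the separable state $\mathbb E[\rho_{\vec v}\otimes\rho_{\vec v}]$ has the coefficient matrix
\[
\frac12\begin{pmatrix}1&r\\r&t_3\end{pmatrix}\oplus\frac{t_1}2\oplus\frac{t_2}2 .
\]
The first block has trace $x_1+x_4$ and determinant $x_1x_4$. The singular values are therefore $x_1,x_4,x_2,x_3$. $\square$

\end{document}
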